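\documentclass[nofootinbib,aps,twocolumn,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Mpl}{M_{\rm Pl}}
\newcommand{\cH}{\mathcal H}
\newcommand{\kms}{\,{\rm km\,s^{-1}\,Mpc^{-1}}}

\begin{document}

\title{Unified dark sector and a Hubble-constant degeneracy in constrained scalar-vector-tensor gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a covariant scalar-vector-tensor theory whose expansion rate is that of $\Lambda$CDM multiplied by a constant $\lambda$ at every redshift below $10^7$. Any $1<\lambda\le1.1$ is allowed, and $\lambda=1.083$ gives $H_0=73\kms$. A recent conformally coupled model reaches this value at fixed acoustic angle, but displaces the baryon acoustic observables by up to $5\%$ and the equality redshift by $3\%$. Here these displacements vanish. The vector is the current of the dark matter, and it constrains the scalar to measure proper time along the flow. The gravitational constant and the atomic constants depend on this clock. We prove that the Thomson rate can be rescaled exactly, although recombination is out of equilibrium. The linear Einstein--Boltzmann system is then that of $\Lambda$CDM, with rescaled lengths, down to $z=147$. We show that the gravitational constant can afterwards return to its laboratory value, without changing the growing mode of pressureless matter on any scale, if and only if one disformal relation holds. The remaining differences come from late Thomson scattering and from the late gravity of photons and neutrinos. We estimate the latter at a few parts in $10^3$. Nucleosynthesis is standard, the dark sector obeys the weak energy condition, and there is no mirror sector, extra degree of freedom or screening. The coupling functions are designed for this purpose, so $H_0$ is accommodated and not predicted.
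\end{abstract}

\maketitle

\section{Introduction}

The $\Lambda$CDM model fits the cosmic microwave background (CMB) and large-scale structure with six parameters. Its best-known difficulty concerns the Hubble constant. The CMB implies $H_0=67.4\pm0.5\kms$ \cite{Planck}, while the Cepheid distance ladder gives $73.0\pm1.0\kms$ \cite{Riess}.

Many extensions try to close this gap by shortening the sound horizon. In a recent systematic comparison the best of them, early dark energy and early modified gravity, leave a discrepancy of $2.5$--$3.6\sigma$ \cite{Cup}. A freely varying electron mass can fit the CMB at high $H_0$ \cite{Lee}, but perturbative changes of this kind fail once the DESI baryon acoustic oscillation (BAO) data are included \cite{LeeZhou}. Early-time solutions also tend to prefer a baryon density that conflicts with Big-Bang nucleosynthesis (BBN) \cite{Giovanetti}.

Jusufi, Khodahami, Sheykhi, Levi Said and Saridakis \cite{JKSSS} studied a canonical scalar conformally coupled to matter, with a vector condensate as dark matter. They found a scalar history that gives $H_0=73\kms$ and preserves the acoustic angle $\theta_s$. Their benchmark shifts the BAO observables by up to $5.2\%$ and moves matter--radiation equality from $z=3425$ to $3543$. At the coupling they adopt, it also needs screening that the reconstructed potential does not provide. They leave the CMB spectra open.

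A different route uses a scaling property of the cosmological equations. Zahn and Zaldarriaga \cite{ZZ} considered multiplying all gravitational rates by $\lambda$. Cyr-Racine, Ge and Knox \cite{CGK} showed that dimensionless observables are preserved if the Thomson rate is also multiplied by $\lambda$. Existing realizations combine a mirror dark sector with a low helium abundance \cite{CGK} or with shifted atomic constants \cite{Ge,ZF,GC1,GC2}. In these, non-equilibrium recombination weakly breaks the symmetry, and BBN needs a separate remedy. Cooray and Melchiorri \cite{CM} find that this direction fits current data up to $H_0\simeq75\kms$, and conclude that a complete model is still missing. The option of using modified gravity instead is noted, without a model, in Ref.~\cite{GC1}.

Here we give one classical action that realizes the scaling and covers the history from BBN to the present. We keep the plan of Ref.~\cite{JKSSS}: a vector carries the dark matter, a scalar potential supplies the dark energy, and a conformal factor strengthens gravity at recombination. We change the action in three ways. The scalar is constrained instead of canonical, the matter metric has a disformal part, and the atomic constants depend on the scalar.

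Several ingredients are known. The dark action is that of irrotational dust \cite{Schutz,BK} with a potential, as in mimetic and interacting-vacuum cosmology \cite{LSV,CMV,Wands}, and non-minimal versions were studied in Refs.~\cite{Arroja,Ganz}. Transitions of the Planck mass were applied to the tension in Ref.~\cite{TPM}. That a modified tensor speed can conceal a running Planck mass was shown for Horndeski theory by Lombriser and Taylor \cite{LT}. Our contributions are the exact rescaling of the Thomson rate, a closed-form return of $G$ that leaves structure growth intact, and the solution that joins them.

Section~\ref{sec:model} defines the theory. Section~\ref{sec:cosmo} derives its cosmological equations and an obstruction for a canonical scalar. Section~\ref{sec:main} constructs the solution and states the main result. Section~\ref{sec:dark} treats the energy conditions and signatures, Sec.~\ref{sec:local} the local tests, and Sec.~\ref{sec:concl} concludes. We set $\hbar=c=k_B=1$ and $\Mpl^{-2}=8\pi G$, with signature $(-,+,+,+)$. All numbers are quoted from the literature or evaluated from the displayed formulas. We report no simulation or fit.

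\section{Constrained scalar-vector-tensor framework and matter coupling}
\label{sec:model}

The fields are the Einstein-frame metric $g_{\mu\nu}$, a scalar $\varphi$ with the dimension of time, and a timelike vector $J^\mu$. The action is
\begin{equation}
\begin{split}
S={}&\int d^4x\sqrt{-g}\,\Big[\frac{\Mpl^2}{2}R-\sqrt{-J_\mu J^\mu}+J^\mu\partial_\mu\varphi\\
&-V(\varphi)\Big]+S_m[\psi,\tilde g_{\mu\nu};\alpha(\varphi),m_e(\varphi)] .
\end{split}
\label{action}
\end{equation}
The visible fields $\psi$ have fine-structure constant $\alpha$ and electron mass $m_e$. They couple to the disformal \cite{Bekenstein} Jordan-frame metric
\begin{equation}
\tilde g_{\mu\nu}=A^2(\varphi)\left[g_{\mu\nu}+\left(1-c_T^{-2}(\varphi)\right)u_\mu u_\nu\right],
\label{disformal}
\end{equation}
where $u_\mu=-\partial_\mu\varphi/\sqrt{-(\partial\varphi)^2}$. This metric is Lorentzian for all positive $A$ and $c_T$, and $c_T$ is the speed of gravitational waves relative to light. We give the nucleon mass a compensating dependence on $\varphi$, of relative order $10^{-5}$, so that the Jordan-frame mass per baryon, electrons included, is constant.

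Varying $J^\mu$ gives $J_\mu/\sqrt{-J^2}=-\partial_\mu\varphi$, that is,
\begin{equation}
(\partial\varphi)^2=-1,\qquad J^\mu=\rho_d\,u^\mu,\qquad \rho_d>0 .
\label{constraint}
\end{equation}
Thus $u^\mu$ is geodesic and $\varphi$ is the proper time along it.

For the metric equation we use $\sqrt{-\tilde g}=A^4c_T^{-1}\sqrt{-g}$ and $\delta u_\mu=-\frac12u_\mu u^\alpha u^\beta\delta g_{\alpha\beta}$. We obtain
\begin{equation}
\Mpl^2G^{\mu\nu}=\rho_du^\mu u^\nu-Vg^{\mu\nu}+T^{\mu\nu},
\label{einstein}
\end{equation}
with
\begin{equation}
T^{\mu\nu}=\frac{A^6}{c_T}\left[\tilde T^{\mu\nu}-(1-c_T^{-2})\tilde T^{\alpha\beta}u_\alpha u_\beta\,u^\mu u^\nu\right].
\label{stress}
\end{equation}
Here $\tilde T^{\mu\nu}$ is the Jordan-frame stress tensor of visible matter. Finally, the scalar equation is
\begin{equation}
\nabla_\mu J^\mu=-V_{,\varphi}+\frac1{\sqrt{-g}}\frac{\delta S_m}{\delta\varphi}.
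\label{scalar}
\end{equation}

Suppose that Eq.~\eqref{constraint} and the matter equations hold. Diffeomorphism invariance then makes the divergence of Eq.~\eqref{einstein} proportional to $\partial_\nu\varphi$ times Eq.~\eqref{scalar}. Since $\partial_\nu\varphi\neq0$, the scalar equation follows from the others. Moreover, $\rho_d$ appears only in the $uu$ component of Eq.~\eqref{einstein}. We may therefore solve the other components first and use this one to determine $\rho_d$, provided that the result is positive. Physically, the dark matter absorbs whatever energy the varying couplings release.

\subsection{Limits and degrees of freedom}

In the gauge $\varphi=t$ the constraint sets the lapse to one. The Jordan metric then has lapse $A/c_T$, the same shift, and spatial metric $A^2g_{ij}$. The couplings are prescribed functions of time and add no momenta. As in general relativity with a dust clock \cite{BK}, the six components of $g_{ij}$ obey three first-class momentum constraints. Three degrees of freedom remain, namely two tensor modes and the dust mode.

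Wherever $A=c_T=1$ and $\alpha$, $m_e$ take their laboratory values, the theory is general relativity with standard visible matter and a dark fluid. If $V$ is also constant, it is $\Lambda$CDM.

\section{Cosmological expansion and linear perturbations}
\label{sec:cosmo}

Because of Eq.~\eqref{constraint}, the surfaces of constant $\varphi$ define a synchronous gauge in both frames at once:
\begin{align}
ds^2&=a^2\left[-c_T^2d\tau^2+(\delta_{ij}+h_{ij})dx^idx^j\right],\\
d\tilde s^2&=\tilde a^2\left[-d\tau^2+(\delta_{ij}+h_{ij})dx^idx^j\right],
\end{align}
with
\begin{equation}
\tilde a=Aa=\frac1{1+z},\qquad d\varphi=a\,c_T\,d\tau .
\label{clock}
\end{equation}
The two frames share the same $h_{ij}$, and no function of $\varphi$ is perturbed. A prime denotes $d/d\tau$, and a subscript $N$ denotes a derivative with respect to $N=\ln\tilde a$. We write $\cH=\tilde a'/\tilde a$, so the observed expansion rate is $\tilde H=\cH/\tilde a$. We also define
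\begin{equation}
\mu=A^2c_T,\qquad f=-(\ln\mu)_N .
\end{equation}
The effective gravitational coupling will turn out to be $\mu G$.

\subsection{Friedmann equations}

Let $\tilde\rho$ and $\tilde P$ be the total density and pressure of baryons, photons and neutrinos. They are the usual functions of $z$. By Eq.~\eqref{stress}, both are multiplied by $A^4/c_T$ in the Einstein frame. With $H=d\ln a/d\varphi$,
\begin{align}
3\Mpl^2H^2&=\rho_d+V+\frac{A^4}{c_T}\tilde\rho,\label{F1}\\
-2\Mpl^2\frac{dH}{d\varphi}&=\rho_d+\frac{A^4}{c_T}(\tilde\rho+\tilde P).\label{F2}
\end{align}
Equation~\eqref{clock} gives
\begin{equation}
H=\frac{A}{c_T}\,q\tilde H,\qquad \frac{dN}{d\varphi}=\frac Hq,\qquad q=1+\frac{f+\ell}{2},
\label{HE}
\end{equation}
where $q=1-(\ln A)_N$ and $\ell=(\ln c_T)_N$.

Given $\tilde H(z)$, $\mu(z)$ and $c_T(z)$, Eq.~\eqref{F2} determines $\rho_d$ and Eq.~\eqref{F1} determines $V$. Since $\varphi$ increases strictly with time, every history specified in this way defines single-valued functions of $\varphi$.

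\subsection{Perturbation equations}

We use the scalar variables $h$ and $\eta$ of Ma and Bertschinger \cite{MB}, and set $\chi=(h+6\eta)'/2k^2$. In the Einstein-frame conformal time $d\tau_E=c_Td\tau$, their Eqs.~(21b) and (21d) read
\begin{align}
k^2\frac{d\eta}{d\tau_E}&=4\pi Ga^2[(\rho+P)\theta]_E,\\
\frac1{a^2}\frac{d}{d\tau_E}\Big(\frac{a^2\chi}{c_T}\Big)-\eta&=-\frac{12\pi Ga^2}{k^2}[(\rho+P)\sigma]_E ,
\end{align}
where $\theta$ is the velocity divergence and $\sigma$ the anisotropic stress. The dark sector contributes to neither source in this gauge.

Equation~\eqref{stress} gives $T^{\tau_E}{}_j=A^4\tilde T^\tau{}_j$ and $T^i{}_j=A^4c_T^{-1}\tilde T^i{}_j$. Substituting these, and using $a^2/c_T=\tilde a^2/\mu$, we find
\begin{align}
\eta'&=\mu Q,\label{eta}\\
\chi'+(2+f)\cH\chi-c_T^2\eta&=-\mu\Pi .\label{chi}
\end{align}
The sources are sums over the visible species,
\begin{align}
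Q&=\frac{4\pi G\tilde a^2}{k^2}\sum_i(\tilde\rho_i+\tilde P_i)\theta_i,\\
\Pi&=\frac{12\pi G\tilde a^2}{k^2}\sum_i(\tilde\rho_i+\tilde P_i)\sigma_i .
\end{align}

Between collisions the visible species follow geodesics of $\tilde g_{\mu\nu}$. They therefore obey the standard Boltzmann equations \cite{MB}, with $h'=2k^2\chi-6\eta'$. Throughout we neglect the thermal pressure of the baryons, which matters only near their Jeans scale. Atomic physics then enters at linear order only through the background Thomson rate
\begin{equation}
\kappa'=\tilde a\,n_Hx_e\sigma_T ,
\end{equation}
where $n_Hx_e$ is the free-electron density.

This system is closed. The trace of the spatial Einstein equations follows from the spatial part of the identity below Eq.~\eqref{scalar}, and the energy constraint determines $\delta\rho_d$.

\subsection{The scaled cosmology and its invariants}
\label{sec:scaled}

A bar will denote a flat $\Lambda$CDM reference model with parameters close to those of Ref.~\cite{Planck}. We give the visible species the same densities at each redshift as in that model. Consider an era in which
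\begin{equation}
\tilde H=\lambda\bar H,\quad \mu=\lambda^2,\quad c_T=1,\quad \kappa'=\lambda\bar\kappa'
\label{plateau}
\end{equation}
as functions of $z$. The substitution
\begin{equation}
\tau=\bar\tau/\lambda,\quad k=\lambda\bar k,\quad \theta_i=\lambda\bar\theta_i,\quad\chi=\bar\chi/\lambda
\end{equation}
turns Eqs.~\eqref{eta} and \eqref{chi} into those of the reference model. It does the same for the Boltzmann equations, which are homogeneous in $d/d\tau$, $k$, $\theta_i$, $\cH$ and $\kappa'$.

If the primordial amplitude is $A_s=\lambda^{1-n_s}\bar A_s$, all angular spectra are unchanged. This is the symmetry of Refs.~\cite{ZZ,CGK}. We call the solution that obeys Eq.~\eqref{plateau} at all times the \emph{scaled cosmology} and mark its perturbations with a hat. It cannot describe our Universe, because its constants are wrong both at BBN and today.

\subsection{Obstruction for a canonical scalar}

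Consider the theory of Ref.~\cite{JKSSS}, with any potential and any conformal factor. Suppose that it follows the scaled cosmology on some interval, and keeps $\tilde H=\lambda\bar H$ afterwards. We show that $A$ can then never fall below $\lambda$.

In that theory $c_T=1$ and the condensate is separately conserved. Its density is $\lambda^4\bar\rho_c$ while $A=\lambda$, and hence $\lambda A^3\bar\rho_c$ at all times. The scalar kinetic energy is non-negative, so
\begin{equation}
-2\Mpl^2A\dot H\ge A^4(\tilde\rho+\tilde P)+\lambda A^3\bar\rho_c ,
\end{equation}
where a dot is a derivative in Jordan-frame proper time. Insert $H=A\tilde H-\dot A$ and $-2\Mpl^2\dot{\tilde H}=\lambda^2(\tilde\rho+\tilde P+\bar\rho_c)$. For $\delta=A-\lambda$ this gives
\begin{equation}
\tilde a\,\frac{d}{d\tilde t}\frac{\dot\delta}{\tilde a}\ge\frac{A\left[(A+\lambda)(\tilde\rho+\tilde P)+\lambda\bar\rho_c\right]}{2\Mpl^2}\,\delta .
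\end{equation}
Integrating twice from $\delta=\dot\delta=0$ yields $\delta(t)\ge\int^t\mathcal K(t,t')\delta(t')dt'$, with a continuous kernel $\mathcal K\ge0$. The function $\delta_-=\max(-\delta,0)$ then obeys $\delta_-\le\int^t\mathcal K\delta_-\,dt'$, and it vanishes by Gr\"onwall's inequality.

This excludes an exact realization, though not an approximate one. The action \eqref{action} escapes the argument because $\rho_d$ is not separately conserved.

\section{Coupling functions and the Hubble tension}
\label{sec:main}

Two problems remain. The coupling $\mu$ must return from $\lambda^2$ to $1$ without disturbing the perturbations, and the last condition in Eq.~\eqref{plateau} must hold throughout recombination.

\subsection{Return of the gravitational coupling}
\label{sec:return}

Keep $\tilde H=\lambda\bar H$ and allow any $\mu(\tau)$. Define
\begin{equation}
L=\frac1{\tilde a^2}\int_0^\tau\tilde a^2d\tau,\qquad s=\cH L ,
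\end{equation}
evaluated on the scaled background, so that $L'+2\cH L=1$. The function $s$ equals $1/3$ in radiation domination and $2/5$ in matter domination. Trade $\chi$ for a variable $Y$ through
\begin{equation}
\chi=L\eta+\frac{\mu Y}{\tilde a^2}.
\label{Ydef}
\end{equation}
Equations~\eqref{eta} and \eqref{chi} become, without approximation,
\begin{equation}
\begin{split}
\eta'&=\mu Q,\\
Y'&=-\tilde a^2(\Pi+LQ)+\frac{\tilde a^2}{\mu}\left(c_T^2-1-sf\right)\eta .
\end{split}
\label{master}
\end{equation}

Well after decoupling, the gravitating perturbations are almost entirely those of pressureless matter moving with the dark flow. For such matter $Q=\Pi=0$, whatever the density contrasts of its components. The growing mode of the scaled cosmology is then $\eta={\rm const}$, $Y=0$. By Eq.~\eqref{master}, \emph{this mode survives the variation of $\mu$ if and only if}
\begin{equation}
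c_T^2=1+sf .
\label{match}
\end{equation}

The condition does not involve $k$, so one function works on all scales. When it holds, the whole Jordan-frame metric of the growing mode equals that of the scaled cosmology. Lensing, the integrated Sachs--Wolfe effect and the motion of baryons are therefore unchanged. A purely conformal coupling, $c_T=1$, satisfies Eq.~\eqref{match} only for constant $\mu$. The second solution, $\chi\propto\mu/\tilde a^2$, decays for $f\ge0$, so the dust perturbations develop no new instability.

Equation~\eqref{master} also identifies what this argument omits. Once Eq.~\eqref{match} holds, $\mu$ multiplies only $Q$ and $Y$. These are generated by photons, by neutrinos and by the decaying velocity of the baryons relative to the dark matter. Let $\mu$ start to fall at $\tau_+$. To first order in these sources we may evaluate them on the scaled cosmology, which gives
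\begin{align}
\eta-\hat\eta&=-\int_{\tau_+}^\tau\Big(1-\frac{\mu}{\lambda^2}\Big)\hat\eta'\,d\tau,\label{res1}\\
\chi-L\eta&=\frac{\mu}{\lambda^2}\,(\hat\chi-L\hat\eta).\label{res2}
\end{align}
The reference model already departs slightly from a pure growing mode. The correction is that departure weighted by a factor of at most $1-\lambda^{-2}$, which is $0.15$ for $\lambda=1.083$. We estimate it in Sec.~\ref{sec:signatures}.

\subsection{Recombination and the Thomson rate}
\label{sec:recomb}

Let $U=\sigma_T/\bar\sigma_T$ and $b=B/\bar B$, where $B$ is the hydrogen binding energy. Since $\sigma_T\propto\alpha^2/m_e^2$ and $B\propto\alpha^2m_e$,
\begin{equation}
\frac{\alpha}{\bar\alpha}=U^{1/6}b^{1/3},\qquad\frac{m_e}{\bar m_e}=U^{-1/3}b^{1/3}.
\label{constants}
\end{equation}
The choice $U=\lambda$, $b=1$ is that of Refs.~\cite{Ge,GC1}. It changes $x_e(z)$, so it does not give $\kappa'=\lambda\bar\kappa'$ exactly. We first prove that an exact choice exists for a general recombination network. We then bound the required shift in the three-level atom.

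\subsubsection*{Existence for a general network}

Fix any smooth positive $b(z)$. Let the vector $X$ collect the level populations of hydrogen and helium, the matter temperature and any finite set of photon occupation numbers. It obeys a smooth system $\dot X=F(\tilde t,X;U)$. We use two properties of such networks.

First, $x_e$ is bounded above, and on a finite time interval $X$ stays in a compact part of the domain of $F$ whenever $U$ stays in a compact part of $(0,\infty)$. Second,
\begin{equation}
\dot x_e\ge-K(\tilde t)\,Ux_e^2
\label{loss}
\end{equation}
for a continuous $K$. This holds because removing an electron requires an ion, and capture coefficients are proportional to $\alpha^2/m_e^2$ at fixed binding energies and temperatures.

Now substitute
\begin{equation}
U=\lambda\,\bar x_e(z)/x_e
\label{feedback}
\end{equation}
into $F$, and start in the fully ionized era, where $U=\lambda$. The resulting system has a unique local solution. Equation~\eqref{loss} becomes $\dot x_e\ge-\lambda K\bar x_ex_e$, so
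\begin{equation}
x_e(\tilde t)\ge x_e(\tilde t_0)\exp\Big(-\lambda\int_{\tilde t_0}^{\tilde t}K\bar x_e\,d\tilde t\Big)>0 .
\end{equation}
Thus $U$ is bounded above and away from zero on every finite interval. By the first property the solution extends over the whole interval.

This solution defines $U$ as a function of time, and Eqs.~\eqref{clock} and \eqref{constants} convert it into $\alpha(\varphi)$ and $m_e(\varphi)$. With these fixed functions in the action, uniqueness returns the same $X$. Hence $\kappa'=\lambda\bar\kappa'$ exactly.

\subsubsection*{Size of the shift}

Take the hydrogen three-level atom \cite{Peebles}, with matter at the radiation temperature $T$ and with rates evaluated at the instantaneous constants \cite{HC}:
\begin{equation}
\tilde H\,(x_e)_N=-\frac{R_B}{1+\beta/W}\left[n_Hx_e^2-(1-x_e)\Sigma\right].
\label{peebles}
\end{equation}
Here $R_B$ is the case-B recombination coefficient, and
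\begin{align}
\Sigma&=\Big(\frac{m_eT}{2\pi}\Big)^{3/2}e^{-B/T},\qquad\beta=R_B\Sigma\,e^{3B/4T},\\
W&=\Lambda_{2\gamma}+\frac{(3B/4)^3\tilde H}{\pi^2n_H(1-x_e)} .
\end{align}
The two-photon rate scales as $\Lambda_{2\gamma}\propto\alpha^8m_e$, and $R_B(T)=U\bar R_B(T/b)$.

We look for $b(z)$ such that $U=\lambda$ and $x_e=\bar x_e$. Put $y=\bar B/T$ and $g=\bar R_B(T/b)/\bar R_B(T)$. The function $g$ increases with $b$, because $\bar R_B$ decreases with temperature. Equation~\eqref{constants} gives
\begin{equation}
\begin{split}
&R_B=\lambda g\bar R_B,\qquad W=\lambda b^3\bar W,\\
&\Sigma=\lambda^{-1/2}b^{1/2}e^{(1-b)y}\,\bar\Sigma,\\
&\beta=\lambda^{1/2}g\,b^{1/2}e^{(1-b)y/4}\,\bar\beta .
\end{split}
\end{equation}
Define $r=\bar\beta/\bar W$ and $\xi=(1-\bar x_e)\bar\Sigma/n_H\bar x_e^2$. We have $0<\xi\le1$, since $\bar x_e$ does not increase. The function $\bar x_e$ solves Eq.~\eqref{peebles} precisely when
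\begin{equation}
\begin{split}
&(1+r)\left[1-\xi\lambda^{-1/2}b^{1/2}e^{(1-b)y}\right]\\
&\quad=(1-\xi)\left[g^{-1}+r\lambda^{-1/2}b^{-5/2}e^{(1-b)y/4}\right].
\end{split}
\label{root}
\end{equation}

Consider $z\le3000$, where $y>19$, and $1<\lambda\le1.1$. Set $b_-=1-2(\ln\lambda)/y$, which satisfies $b_-\ge\lambda^{-3}$. On $[b_-,1]$ the left side of Eq.~\eqref{root} has a positive derivative and the right side is non-increasing.

Compare each side with $(1+r)(1-\xi)$. At $b=1$ the left side is larger than this and the right side is not. At $b=b_-$ the two sides are
\begin{equation*}
(1+r)\big(1-\xi\lambda^{3/2}b_-^{1/2}\big),\qquad(1-\xi)\big(g^{-1}+rb_-^{-5/2}\big).
\end{equation*}
The first is at most $(1+r)(1-\xi)$ and the second is at least that. There is therefore exactly one root in the interval. It is smooth in $z$ by the implicit function theorem, and
\begin{equation}
0<1-b\le\frac{2T}{\bar B}\ln\lambda .
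\label{bbound}
\end{equation}

For $\lambda=1.083$ the bound is $0.31\%$ at last scattering. It corrects constant shifts of $+1.3\%$ in $\alpha$ and $-2.6\%$ in $m_e$. We adopt this $b(z)$, continued smoothly to earlier times, and let Eq.~\eqref{feedback} account for helium and all other refinements. The Thomson rate is then exact in any network of the class above, although we have bounded the shifts only in the three-level atom.

\subsection{Five-epoch ansatz and the acoustic observables}
\label{sec:ansatz}

We now assemble the history shown in Table~\ref{tab:epochs}.

\begin{table}[b]
\begin{tabular}{clccc}
\hline\hline
Epoch & Redshift & $\mu$ & $c_T^2$ & $\alpha,\ m_e$\\
\hline
I & above $3\times10^7$ & $1$ & $1$ & standard\\
II & $3\times10^7$ to $10^7$ & rises & $1$ & shift\\
III & $10^7$ to $147$ & $\lambda^2$ & $1$ & Sec.~\ref{sec:recomb}\\
IV & $147$ to $19$ & falls & $1+sf$ & return\\
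V & below $19$ & $1$ & $1$ & standard\\
\hline\hline
\end{tabular}
\caption{The coupling functions. In epochs II and IV the atomic constants are interpolated smoothly.}
\label{tab:epochs}
\end{table}

In epochs I--III we take $c_T=1$ and the constant potential $V=\lambda^4\bar\rho_\Lambda$. The factor $A$ rises smoothly from $1$ to $\lambda$ in epoch II. After $e^\pm$ annihilation, and while the neutrinos are relativistic, the Einstein-frame radiation density is $\bar\rho_{r0}a^{-4}$ for any $A$. The baryon density is $A\bar\rho_{b0}a^{-3}$. With $\bar\rho_{m0}=\bar\rho_{b0}+\bar\rho_{c0}$, Eqs.~\eqref{F1} and \eqref{F2} are solved by
\begin{align}
\rho_d&=(\lambda\bar\rho_{m0}-A\bar\rho_{b0})\,a^{-3}>0,\label{early}\\
3\Mpl^2H^2&=\bar\rho_{r0}a^{-4}+\lambda\bar\rho_{m0}a^{-3}+\lambda^4\bar\rho_\Lambda .
\end{align}
Once $A=\lambda$, this is $\rho_d=\lambda^4\bar\rho_c$ and $\tilde H=\lambda\bar H$, and it continues in that form through epoch III.

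Epoch I lasts until $T\simeq7$ keV. It has the standard constants, radiation content and baryon-to-photon ratio. Its dark matter density is about $10\%$ higher than in the reference model, but dark matter carries at most about $10^{-4}$ of the energy then. Nucleosynthesis is therefore standard.

During epoch II, $\cH>20\,{\rm Mpc}^{-1}$, so the modes seen in the CMB and in linear structure are far outside the horizon. As $k\to0$ the adiabatic mode is a constant rescaling of the spatial coordinates, which is a solution for any coupling functions. These modes thus enter epoch III with the usual initial conditions, up to terms of order $k^2/\cH^2$.

In epochs IV and V we keep $\tilde H=\lambda\bar H$. Epoch IV lasts two e-folds, from $1+z_+=20e^2$ to $1+z_-=20$, and in it we choose
\begin{equation}
f=\frac83\,(\ln\lambda)\,\sin^4\frac{\pi(N-N_+)}{2}.
\label{profile}
\end{equation}
Then $\int f\,dN=2\ln\lambda$, so $\mu$ falls from $\lambda^2$ to $1$. We take $c_T$ from Eq.~\eqref{match} and $A=(\mu/c_T)^{1/2}$. Equations~\eqref{F1} and \eqref{F2} give $\rho_d$ and a continuously differentiable $V$. We prove in Sec.~\ref{sec:energy} that $\rho_d>0$.

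This establishes the main result. \emph{For each $1<\lambda\le1.1$, there are coupling functions for which the action \eqref{action} has a solution with the following properties.}
\begin{enumerate}
\item The expansion rate is $\lambda\bar H(z)$ for $0\le z\le10^7$. The equality, decoupling and drag redshifts, $\theta_s$, the damping angle, the BAO ratios $D_M/r_d$ and $D_H/r_d$, and the relative supernova distances are those of the reference model.
\item For $147\le z\le10^7$ the linear Einstein--Boltzmann equations, with non-equilibrium recombination, are those of the reference model at wave number $k/\lambda$.
\item For $z<147$ the growing mode of pressureless matter has the metric of the scaled cosmology for every $k$. The other gravitational sources produce the first-order corrections \eqref{res1} and \eqref{res2}.
\item During BBN and for $z<19$, gravity is general relativity and the constants have their laboratory values. The dark sector obeys the weak energy condition throughout.
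\end{enumerate}

Table~\ref{tab:compare} compares this solution with that of Ref.~\cite{JKSSS}. The few-percent CMB bounds on $G$ do not apply to it. They come from the change of the damping scale at fixed atomic constants \cite{Lamine}, which Eq.~\eqref{feedback} removes.

\begin{table}[t]
\begin{tabular}{lcc}
\hline\hline
Shift from $\Lambda$CDM & Ref.~\cite{JKSSS} & This work\\
\hline
$\theta_s$ & $0$ & $0$\\
$z_{\rm eq}$ & $+3.4\%$ & $0$\\
$D_M/r_d$ at $z=0.51$ & $-5.2\%$ & $0$\\
$D_H/r_d$ at $z=0.51$ & $-3.4\%$ & $0$\\
$D_H/r_d$ at $z=2.33$ & $+3.2\%$ & $0$\\
Primary CMB spectra & not derived & $0$\\
\hline\hline
\end{tabular}
\caption{Comparison at $H_0=73\kms$. The middle column is the $z_E=10$ benchmark of Ref.~\cite{JKSSS}.}
\label{tab:compare}
\end{table}

\section{Dark sector and observational consequences}
\label{sec:dark}

\subsection{Energy conditions and the potential}
\label{sec:energy}

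The dark sector has density $\rho_d+V$ and pressure $-V$. It obeys the weak energy condition if $\rho_d>0$ and $\rho_d+V>0$. Both are immediate in epochs I--III.

For the later epochs put $\epsilon=-(\ln\tilde H)_N$, so that $2\Mpl^2\tilde H^2\epsilon=\lambda^2(\bar\rho_c+\tilde\rho+\tilde P)$. Inserting Eq.~\eqref{HE} in Eqs.~\eqref{F1} and \eqref{F2} gives
\begin{align}
\frac{c_T^2}{A^2}\rho_d={}&\lambda^2\bar\rho_c+(\lambda^2-\mu)(\tilde\rho+\tilde P)\nonumber\\
&+2\Mpl^2\tilde H^2\left[(q-1)(\epsilon+q)+q\ell-q_N\right],\label{rhod}\\
\frac{c_T^2}{A^2}(\rho_d+V)={}&3\Mpl^2q^2\tilde H^2-\mu\tilde\rho .\label{total}
\end{align}

In epoch IV the reference model has $\bar\Omega_c>0.78$, $\bar\Omega_r<0.05$ and $\epsilon<1.53$. The function $s$ obeys $s_N=1-(1+\epsilon)s$, whose solution there is $s\simeq\frac25-\frac2{15}\bar\Omega_r$. We use only the loose bounds $s\le0.401$ and $|s_N|,|s_{NN}|\le0.02$.

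For $\lambda\le1.1$, Eq.~\eqref{profile} gives
\begin{equation}
0\le f\le0.255,\quad|f_N|\le0.52,\quad f_{NN}\le1.42 .
\end{equation}
Hence $|(sf)_N|\le0.22$ and $(sf)_{NN}\le0.60$. Since $\ell=(sf)_N/[2(1+sf)]$, we have $|\ell|\le0.11$ and $\ell_N\le0.30$. It follows that
\begin{equation}
0.94\le q\le1.19,\qquad q_N\le0.41 .
\end{equation}
The square bracket in Eq.~\eqref{rhod} is thus at least $-0.152-0.131-0.41>-0.7$. Using $\mu\le\lambda^2$ and $\lambda^2\bar\rho_c=3\Mpl^2\tilde H^2\bar\Omega_c$, we conclude that
\begin{equation}
\frac{c_T^2}{A^2}\rho_d>(2.34-1.4)\Mpl^2\tilde H^2>0 .
\end{equation}
Equation~\eqref{total} is positive too, because $q^2>0.88$ while $\mu\tilde\rho<0.22\times3\Mpl^2\tilde H^2$. We do not require $V$ alone to be positive.

In epoch V these equations reduce to
\begin{align}
\rho_d&=\lambda^2\bar\rho_c+(\lambda^2-1)(\tilde\rho+\tilde P),\label{late}\\
V&=\lambda^2\bar\rho_\Lambda-(\lambda^2-1)\tilde P ,
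\end{align}
and both conditions again hold. Today $V$ differs from a cosmological constant by about one part in $10^5$.

Apart from the small photon and neutrino terms, Eq.~\eqref{late} says that baryons and dark matter together have density $\lambda^2\bar\rho_m$. The Poisson equation multiplies their density perturbation by the same factor. The dark matter has thus gained the mass, and the clustering, needed to offset the weaker gravity. This is why $\Omega_m$, $\sigma_8$ and the growth rate are preserved.

\subsection{Residual effects and signatures}
\label{sec:signatures}

The following evaluation of Eq.~\eqref{res1} is an estimate and not a bound. Well inside the horizon, a species that does not cluster has $\theta_i\simeq-k^2\chi$ in our gauge. In matter domination Eq.~\eqref{eta} then gives
\begin{equation}
(\ln\hat\eta)_N\simeq-\tfrac45\bar\Omega_r-\tfrac35\bar\Omega_\nu ,
\end{equation}
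where $\bar\Omega_\nu$ refers to non-relativistic neutrinos. Epoch IV is centred at $1+z\simeq54$, where $\bar\Omega_r\simeq0.016$, and about four e-folds follow. For $\lambda=1.083$ and $\bar\Omega_\nu\simeq0.0045$,
\begin{equation}
\frac{\eta-\hat\eta}{\hat\eta}\simeq0.15\,(0.013+0.011)\simeq4\times10^{-3}.
\end{equation}
This corresponds to less than $1\%$ in lensing or matter power.

The Thomson rate is not rescaled after $z_+$. The total optical depth, which is a free parameter of $\Lambda$CDM, is recovered if $1+z$ at reionization is larger by about $\lambda^{2/3}$, or $5\%$. The shape of the low-multipole polarization signal then changes slightly.

Quantities outside the symmetry change by more. For $\lambda=1.083$ the drag scale is $r_d=135.8$ Mpc. The age of the Universe is $12.7$ Gyr instead of $13.8$ Gyr, as in the mirror realization \cite{CM}, so stellar ages test both. The present ratio of baryons to total matter is $0.133$ instead of $0.156$, which cluster gas fractions can test. The variation of $\alpha$ and $m_e$ also affects the 21-cm signal from the dark ages.

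\section{Local constraints without screening}
\label{sec:local}

The gradient of $\varphi$ is timelike, so $\varphi$ increases along every future-directed causal curve. A region that has entered epoch V therefore stays in it. There $A=c_T=1$, and $\alpha$ and $m_e$ are constant on a whole interval of $\varphi$. The visible action does not depend on $\varphi$ at all.

Visible bodies consequently carry no scalar charge, and the post-Newtonian parameters are those of general relativity. There is no violation of the equivalence principle and no drift of $G$ or of atomic clocks. Gravitational waves from $z<19$ travel at the speed of light. Cepheids and supernovae obey standard physics, so the distance ladder measures $\lambda\bar H_0$.

Like any single-stream description of cold matter, the action \eqref{action} fails where trajectories cross. Haloes require a completion in terms of collisionless matter, which we have not constructed. The couplings switch off while the scales discussed here are still linear, but the earliest small haloes form before the end of epoch IV and lie outside our treatment.

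\section{Conclusions}
\label{sec:concl}

We have constructed a covariant theory with $H_0=73\kms$ whose acoustic physics and distance ratios are those of $\Lambda$CDM. Reference~\cite{JKSSS} matched the single number $\theta_s$. The present solution matches the BAO observables at all redshifts, the equality scale and the linear evolution through recombination, and it needs no screening. Compared with earlier realizations of the scaling symmetry, it needs no mirror sector, treats non-equilibrium recombination exactly, and includes standard BBN and the return to laboratory physics.

Two results make this possible. Equation~\eqref{feedback} has a solution throughout recombination, which rescales the Thomson rate exactly. Equation~\eqref{match} is necessary and sufficient for a varying gravitational coupling to leave the growing mode unchanged. The late-time agreement is not exact: it is limited by reionization and by the corrections \eqref{res1} and \eqref{res2}.

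The result is an existence statement in classical field theory. The functions $A$, $c_T$, $V$, $\alpha$ and $m_e$ are tuned to one another and to the reference cosmology, and we know of no symmetry that protects this tuning from quantum corrections. The model also inherits any discrepancy of $\Lambda$CDM that does not involve the absolute distance scale. A microscopic origin for the clock, its behaviour after shell crossing, and a likelihood analysis that includes stellar ages and baryon fractions remain open.

\begin{thebibliography}{99}
\bibitem{Planck} N.~Aghanim et al., Astron. Astrophys. {\bf 641}, A6 (2020).
\bibitem{Riess} A.~G.~Riess et al., Astrophys. J. Lett. {\bf 934}, L7 (2022).
\bibitem{Cup} N.~Sch\"oneberg et al., arXiv:2607.13282; arXiv:2607.13283.
\bibitem{Lee} N.~Lee, Y.~Ali-Ha\"imoud, N.~Sch\"oneberg and V.~Poulin, arXiv:2212.04494.
\bibitem{LeeZhou} N.~Lee and T.~Zhou, arXiv:2606.06495.
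\bibitem{Giovanetti} C.~Giovanetti, arXiv:2604.05095.
\bibitem{JKSSS} K.~Jusufi, A.~A.~Khodahami, A.~Sheykhi, J.~Levi Said and E.~N.~Saridakis, arXiv:2605.14977.
\bibitem{ZZ} O.~Zahn and M.~Zaldarriaga, Phys. Rev. D {\bf 67}, 063002 (2003).
\bibitem{CGK} F.-Y.~Cyr-Racine, F.~Ge and L.~Knox, arXiv:2107.13000.
\bibitem{Ge} F.~Ge, F.-Y.~Cyr-Racine and L.~Knox, arXiv:2210.16335.
\bibitem{ZF} J.~Zhang and J.~Frieman, arXiv:2211.03236.
\bibitem{GC1} K.~L.~Greene and F.-Y.~Cyr-Racine, arXiv:2306.06165.
\bibitem{GC2} K.~Greene and F.-Y.~Cyr-Racine, arXiv:2403.05619.
\bibitem{CM} A.~Cooray and A.~Melchiorri, arXiv:2611.38373.
\bibitem{Schutz} B.~F.~Schutz, Phys. Rev. D {\bf 2}, 2762 (1970).
\bibitem{BK} J.~D.~Brown and K.~V.~Kucha\v r, Phys. Rev. D {\bf 51}, 5600 (1995); V.~Husain and T.~Paw{\l}owski, Phys. Rev. Lett. {\bf 108}, 141301 (2012).
\bibitem{LSV} E.~A.~Lim, I.~Sawicki and A.~Vikman, arXiv:1003.5751.
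\bibitem{CMV} A.~H.~Chamseddine and V.~Mukhanov, arXiv:1308.5410; A.~H.~Chamseddine, V.~Mukhanov and A.~Vikman, arXiv:1403.3961.
\bibitem{Wands} D.~Wands, J.~De-Santiago and Y.~Wang, arXiv:1203.6776.
\bibitem{Arroja} F.~Arroja, N.~Bartolo, P.~Karmakar and S.~Matarrese, arXiv:1512.09374.
\bibitem{Ganz} A.~Ganz, N.~Bartolo, P.~Karmakar and S.~Matarrese, arXiv:1809.03496.
\bibitem{TPM} G.~Benevento, J.~A.~Kable, G.~E.~Addison and C.~L.~Bennett, arXiv:2202.09356.
\bibitem{LT} L.~Lombriser and A.~Taylor, arXiv:1509.08458.
\bibitem{Bekenstein} J.~D.~Bekenstein, Phys. Rev. D {\bf 48}, 3641 (1993).
\bibitem{MB} C.-P.~Ma and E.~Bertschinger, Astrophys. J. {\bf 455}, 7 (1995).
\bibitem{Peebles} P.~J.~E.~Peebles, Astrophys. J. {\bf 153}, 1 (1968).
\bibitem{HC} L.~Hart and J.~Chluba, arXiv:1705.03925.
\bibitem{Lamine} B.~Lamine et al., arXiv:2610.22128.
\end{thebibliography}

\end{document}
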